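# Rate-Constrained Fading Networks with Arbitrary Codes: Fixed-Rate and Vanishing-Rate Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ single-hop links in static Rayleigh fading at a fixed signal-to-noise ratio. If links are switched on or off and interference is treated as noise, the number that can be served at rate $\lambda$ is known to be of order $\frac1\lambda\log n$. We prove that this order is a Shannon limit. For every fixed $\lambda$ and every fixed power, no code of any block length serves more than $\frac{C}{\lambda}\log n$ links, where $C$ is a universal constant. Hence interference alignment, multiuser detection and power control together gain at most a constant factor over link activation. We also show that the rate constraint is essential. When rates may vanish, a linear scheme attains a throughput of order $(\log n)^{3/2}$, which exceeds the $\log n$ limit of link activation.

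**Index Terms:** Wireless networks, interference channel, fading, converse, scaling law.

## I. Introduction

Scaling laws for fading networks are usually derived for a prescribed physical layer, in which a scheduler selects the active links and each receiver treats interference as noise. For Rayleigh fading, Gowaikar, Hochwald and Hassibi [3] obtained a throughput of order $\log n$ in this way. Ebrahimi, Maddah-Ali and Khandani [2] showed that the best single-hop schedule has throughput $(1+o(1))\log n$. Ebrahimi and Khandani [1] then required a fixed rate $\lambda$ on every active link. They proved that at most $\frac1\lambda\log n$ links can be scheduled, and gave threshold strategies that come close.

These upper bounds do not apply to general codes, which can be far better. Interference alignment [4] gives $n/2$ degrees of freedom on almost every static channel as the signal-to-noise ratio (SNR) tends to infinity [5]. Under ergodic fading, it gives every link a constant rate at fixed SNR [6]. Krishnasamy, Niesen and Gupta [7] asked what is possible when the channel is static and the SNR is fixed. For phase fading they achieved a throughput of order $\log n/\log\log n$, and proved an $O(\log n)$ bound for single-symbol schemes with Gaussian codebooks. We know of no published logarithmic converse for arbitrary codes in this setting.

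In this paper we prove such a converse for the problem of [1]. The difficulty is that the code may depend on the entire channel matrix and has unbounded block length, so a union bound over codes is impossible. We first give the receivers inexpensive side information, chosen by a variational principle. Conditionally on it, sums of weak interferers obey a central limit theorem whose error does not depend on the block length. We then rule out alignment at the noise level. It follows that a successful code yields a short description that predicts the channel coefficients. There are few such descriptions, and a union bound over them succeeds.

Noisy observations of the inputs are a standard converse device [8], and Eldan [9] used Gaussian observations to regularize high-dimensional measures. Wasserstein continuity of entropy was applied to interference channels by Polyanskiy and Wu [10].

Our second result shows that the logarithmic law fails without the rate constraint. The scheme combines asymmetric complex signaling [11], tensor-product beams in the spirit of [4], [12], and cancellation by receiver side information as in index coding [13].

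Section II gives the model. Section III proves the upper bound, and Section IV compares it with link activation. Section V treats vanishing rates, and Section VI concludes. Two lemmas are proved in the appendices.

*Notation:* Logarithms are natural. An event holds asymptotically almost surely (a.a.s.) if its probability tends to one as $n\to\infty$. Implied constants may depend on fixed parameters, but never on the code or its block length. We write $A\preceq B$ if $B-A$ is positive semidefinite.

## II. Network Model and Problem Formulation

Over a block of $N$ channel uses, receiver $i$ observes

$$Y_i=\sum_{j}h_{ij}X_j+Z_i\in\mathbb C^N .$$

The coefficients $h_{ij}$ are i.i.d. $\mathcal{CN}(0,1)$, constant in time, and known to all nodes. Thus the power gains are exponential, as in [1]. The noise is white with unit variance. Transmitter $j$ encodes its own independent message subject to $\mathrm E|X_j|^2\le NP$. There is no feedback or relaying.

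A set of links is *$\lambda$-feasible* if rate $\lambda$ is achievable on all of them simultaneously, with error probability tending to zero as $N\to\infty$. Let $k^*(\lambda)$ be the largest size of such a set.

By Fano's inequality, for every $\vartheta>0$ a feasible set has independent, finitely supported inputs that obey the power constraint and satisfy

$$\tfrac1N I(X_i;Y_i)\ge\lambda-\vartheta\quad\text{for each of its links.}\tag{1}$$

Inequality (1) persists on every subset when the other links are silenced.

We identify $\mathbb C^N$ with $\mathbb R^{2N}$ and normalize as follows:

$$\tau(B)=\frac{\operatorname{tr}B}{2N},\qquad \|A\|^2=\frac{\mathrm E|A|^2}{N},\qquad \mathsf H(A)=\frac{h(A)}{N}-\log(\pi e).$$

Here $h$ is differential entropy. Mutual information $\mathsf I$ and divergence $\mathsf D$ are also divided by $N$. The distance $\mathsf W(A,B)$ is the minimum of $\|A-B\|$ over all couplings. *Covariance* means twice the real covariance matrix. Thus the noise has covariance $I$, and a Gaussian vector of covariance $B$ has $\mathsf H=\tau(\log B)$.

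A complex number $c$ acts as a real matrix, and we write $Q[c]=cQc^{T}$. A matrix is *circular* if it commutes with all complex scalars. The circular part of $Q$ is $Q^\circ=\frac12(Q[e]+Q[\mathrm ie])$, which is the same for every $e$ of modulus one.

We use four standard facts, for vectors with finite second moments.

- **(F1)** [14] For independent $A,B,C$, where $A$ contains nondegenerate Gaussian noise, $\mathsf H(A+B+C)-\mathsf H(A+B)\le \mathsf H(A+C)-\mathsf H(A)$.
- **(F2)** [15] If $A$ contains independent Gaussian noise of covariance at least $\sigma^2I$, then $\mathsf H(B)-\mathsf H(A)\le \frac2\sigma\mathsf W(A,B)$. This is the HWI inequality, with the Fisher information of $A$ bounded by that of the noise.
- **(F3)** [16] If $z$ is centered Gaussian with covariance $rI$, then $\mathsf W(A,z)^2\le r\,\mathsf D(A\|z)$.
- **(F4)** [17] If $V$ is $X$ plus independent Gaussian noise of covariance $\Gamma^{-1}$, then $d\,\mathsf I(X;V)=\tau(Q\,d\Gamma)$, where $Q=\mathrm E\operatorname{Cov}(X|V)$.

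## III. Upper Bound

**Theorem 1.** *For every fixed $\lambda>0$ and $P>0$, a.a.s.*

$$k^*(\lambda)\le\frac{4000}{\lambda}\log n .$$

The constant has not been optimized. Throughout the proof, put

$$k_0=\Big\lceil \frac{4000\log n}{\lambda}\Big\rceil,\qquad \vartheta=10^{-4}\lambda,\qquad L=8(2+\lambda).$$

A set $S$ of $k$ links is *admissible* if $k_0/2\le k\le k_0$ and

$$\sum_{i\in S}|h_{ij}|^2\le Lk\quad\text{for all }j\in S.\tag{2}$$

Sums over links run over $S$ unless stated otherwise, and $\operatorname{avg}_i=\frac1k\sum_{i\in S}$.

### A. Typical channels

**Lemma 2.** *Fix an integer $K_0$, a number $\beta'\in(0,1)$, and a finite family $\mathcal E$ of Borel subsets of $\mathbb C$, each of $\mathcal{CN}(0,1)$ probability at most $\beta'$. The following hold a.a.s.*

*(a) Every set of $k_0$ links has $\sum_{i,j}|h_{ij}|^2\le(2+\lambda)k_0^2$.*

*(b) Take any $S$ of size $k\in[k_0/2,k_0]$, any partition of $S$ into $K_0$ classes, and any sets $E_{ij}\in\mathcal E$ that depend only on $j$ and the class of $i$. Then $h_{ij}\in E_{ij}$ for at most $(1+\lambda)k^2/\log(1/\beta')$ pairs.*

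*Proof.* Since $\mathrm Ee^{|h|^2/2}=2$, part (a) fails with probability at most $n^{k_0}2^{k_0^2}e^{-(2+\lambda)k_0^2/2}$. For a given $k$, part (b) fails with probability at most $n^ke^{O(k)}2^{k^2}e^{-(1+\lambda)k^2}$. Both bounds are $e^{-\Omega(k_0^2)}$. ∎

### B. Side information

Fix an admissible $S$, inputs on $S$, and $\varepsilon>0$. For a circular matrix $\Gamma\succ0$, let $V_j$ be $X_j$ plus independent Gaussian noise of covariance $\Gamma^{-1}$. Put $I_j(\Gamma)=\mathsf I(X_j;V_j)$. Choose $\Gamma$ to minimize

$$F(\Gamma)=\sum_jI_j(\Gamma)+2\varepsilon k\,\tau(\Gamma^{-1/2})+\tau(\Gamma).\tag{3}$$

A minimizer exists, because $F\to\infty$ when an eigenvalue tends to $0$ or $\infty$.

Let $V=(V_j)_{j\in S}$ and $Q_j=\mathrm E\operatorname{Cov}(X_j|V_j)$. The inputs remain independent given $V$. By (F4), stationarity gives

$$\Sigma:=I+\sum_jQ_j^\circ=\varepsilon k\,\Gamma^{-3/2}.\tag{4}$$

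Comparing with $\varepsilon^{2/3}I$ and using $I_j(\gamma I)\le\gamma P$ gives

$$\operatorname{avg}_j I_j(\Gamma)\le\varepsilon^{2/3}(P+3).\tag{5}$$

Define the weights $w_j=\tau(\Sigma^{-1}Q_j)$. Since $Q_j\preceq\Gamma^{-1}$ and $\Sigma\succeq I$,

$$Q_j\preceq(\varepsilon k)^{-2/3}\Sigma,\qquad \tau(Q_j)\le P,\qquad \tau(\Sigma^{-1})+\sum_jw_j=1.\tag{6}$$

For $u\ge0$, let $Z_u$ be independent Gaussian noise of covariance $\Omega_u=I+\frac uk\Sigma$. The next lemma says that, given $V$, interferers that are weak relative to $Z_u$ have nearly the entropy of Gaussian interferers.

**Lemma 3.** *Let $u,g,M>0$ satisfy $g\le u$ and $\eta:=(g\,\varepsilon^{-4/3}u^{-1/3})^{1/6}\le1$. Let $c_j$ be independent complex random variables, independent of all signals, with $|c_j|^2\le g$ and $\mathrm E|c_j|^2\le Mu/k$. For any $D\succeq0$ put*

$$Y=\sum_jc_jX_j+Z_u,\quad A=\Omega_u+\sum_j\mathrm E\,Q_j[c_j]+D,\quad e=\tau(\Omega_u^{-1}D)+10\sqrt{M\eta}.$$

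*If $G$ is an independent Gaussian vector of covariance $s\Sigma$, then*

$$\mathsf H(Y|V,c)\ge\tau(\log A)-e,\tag{7}$$

$$\mathsf H(Y+G|V,c)-\mathsf H(Y|V,c)\le s\,\tau(\Sigma A^{-1})+e.\tag{8}$$

*Proof.* See Appendix A.

We follow the entropy of the interference at receiver $i$ as the noise level rises:

$$\psi_i(u)=\mathsf H\Big(\sum_{j\ne i}h_{ij}X_j+Z_u\,\Big|\,V\Big).$$

This function is nondecreasing. Deleting interferers can only decrease $\psi_i(u)$. By (F1), it can only increase the increments of $\psi_i$.

For bounded $u$ the interferers are not weak, and they might align on a lattice. The next lemma excludes this.

**Lemma 4.** *Fix $\varepsilon,u_1>0$. Then a.a.s., for every admissible $S$ and all inputs,*

$$\operatorname{avg}_i\,[\psi_i(u_1)-\psi_i(0)]\le5\vartheta .$$

*Proof.* See Appendix B.

### C. Reduction to covariance matrices

Fix $g_0\ge1$ with $2e^{-g_0/2}\le10^{-5}\lambda$. For $i\ne j$, let $\tilde h_{ij}$ have the phase of $h_{ij}$ and modulus $\min(|h_{ij}|,\sqrt{g_0})$. Put $\tilde h_{ii}=0$. With $f(x)=x-1-\log x$, define

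$$B_i=\Sigma^{-1/2}\Big(I+k^{-1/37}\Sigma+\sum_jQ_j[\tilde h_{ij}]\Big)\Sigma^{-1/2},$$

$$\Phi_i=\tau(f(B_i))+\sum_jw_j\big(|h_{ij}|^2-|\tilde h_{ij}|^2\big).$$

Both terms of $\Phi_i$ are nonnegative. From now on, $\varepsilon$ is fixed by $\varepsilon^{2/3}(P+3)=\vartheta$.

**Lemma 5.** *A.a.s., for every admissible $S$ and all inputs satisfying (1), $\operatorname{avg}_i\Phi_i\ge\lambda/210$.*

*Proof.* Giving $V$ to receiver $i$ yields

$$\lambda-\vartheta\le I_i(\Gamma)+\mathsf H(Y_i|V)-\psi_i(0).\tag{9}$$

Let $u_2=k^{36/37}$, and let $u_1$ be a large constant. Consider the levels $u=2^{-\ell}u_2$, $\ell\ge0$, that exceed $u_1/2$. At level $u$ put $s=u/k$ and $M=u^{1/36}$. Then $Ms\le1$, with equality at $u_2$.

At receiver $i$, delete every interferer with $|h_{ij}|^2>M^2$. Keep each remaining one independently with probability $Ms|\tilde h_{ij}|^2/|h_{ij}|^2$. Apply Lemma 3 to the resulting coefficients, with $g=M^2$, with $g_0M$ in place of $M$, and with

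$$D=Ms\sum_{j:\,|h_{ij}|^2>M^2}Q_j[\tilde h_{ij}].$$

Here $\eta=\varepsilon^{-2/9}M^{-5/3}$, which is at most one for large $u_1$, and

$$A=I+s\Sigma+Ms\sum_jQ_j[\tilde h_{ij}].$$

We have $\Omega_u\succeq s\Sigma$. By (2), at most $Lk/M^2$ entries of any column have $|h_{ij}|^2>M^2$. Hence the errors $e_i(u)$ of Lemma 3 satisfy

$$\operatorname{avg}_ie_i(u)\le \frac{g_0L}{M}+10\sqrt{g_0M\eta}=O(M^{-1/3}).$$

Their sum over all levels is $O(u_1^{-1/108})$.

*The top level.* At $u_2$ we have $A=\Sigma^{1/2}B_i\Sigma^{1/2}$, so (7) gives

$$\psi_i(u_2)\ge\tau(\log\Sigma)+\tau(\log B_i)-e_i(u_2).$$

The Gaussian maximum-entropy bound and concavity of $\tau(\log\cdot)$ give

$$\mathsf H(Y_i|V)\le\tau(\log\Sigma)+\tau(\Sigma^{-1})+\sum_jw_j|h_{ij}|^2-1.$$

Also

$$\tau(B_i)=\tau(\Sigma^{-1})+k^{-1/37}+\sum_jw_j|\tilde h_{ij}|^2.\tag{10}$$

Together these give

$$\mathsf H(Y_i|V)-\psi_i(u_2)\le\Phi_i+e_i(u_2).\tag{11}$$

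*The lower levels.* Since $Ms\le1$ and $M\le k^{1/37}$, we have $A\succeq\frac s2\Sigma^{1/2}(I+MB_i)\Sigma^{1/2}$. By (8),

$$\psi_i(2u)-\psi_i(u)\le2\tau\big((I+MB_i)^{-1}\big)+e_i(u).$$

The values of $M$ form a geometric sequence of ratio $2^{1/36}$. Put $M_0=(u_1/4)^{1/36}\ge1$. For $x>0$,

$$\sum_M\frac1{1+Mx}\le\frac{36}{\log2}\int_{M_0}^\infty\frac{dM}{M(1+Mx)}\le52\log\Big(1+\frac1{M_0x}\Big)\le104f(x)+\frac{416}{M_0}.$$

The last step uses $\log(1+1/x)\le2f(x)$ for $x\le1/8$. Applying this to the eigenvalues of $B_i$ bounds the average total increment over the lower levels by $208\operatorname{avg}_i\Phi_i+O(u_1^{-1/108})$.

The lowest level is at most $u_1$. Combining (5), (9), (11) and Lemma 4 therefore gives

$$\lambda-7\vartheta\le209\operatorname{avg}_i\Phi_i+O(u_1^{-1/108}).$$

Choose $u_1$ so that the last term is at most $\vartheta$. ∎

### D. Prediction of the channel

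For a positive definite quadratic form $\Lambda$ on $\mathbb C=\mathbb R^2$, define the *score*

$$\ell_{ij}(\Lambda)=|h_{ij}|^2-\Lambda(\tilde h_{ij})+\tfrac12\log\det\Lambda .$$

When $\tilde h_{ij}=h_{ij}$, the score is the log-likelihood ratio of a Gaussian law against the true law of $h_{ij}$.

An array of such forms, indexed by pairs in $S$, is *simple* if each of the three matrix entries of $\Lambda_{ij}$ has the form $\langle a_i,b_j^{(\nu)}\rangle$, $\nu=1,2,3$. Here the vectors have $\lfloor\sqrt k\rfloor$ coordinates, all in $k^{-2}\mathbb Z\cap[-k,k]$. There are at most $\exp(O(k^{3/2}\log k))$ simple arrays.

**Lemma 6.** *Let $S$ be admissible, $n$ large, and $\operatorname{avg}_i\Phi_i\ge\lambda/210$. Then there are a set $T\subseteq S$ with $|T|\ge k^{0.6}$ and a simple array on $S\times T$ such that*

$$\sum_{i\in S}\ell_{ij}(\Lambda_{ij})\ge\frac{\lambda k}{212}\quad\text{for all }j\in T.$$

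*Proof.* Indices with $w_j=0$ have $Q_j=0$ and can be ignored. Put

$$W_i=B_i^{-1},\qquad \hat Q_j=\Sigma^{-1/2}Q_j\Sigma^{-1/2},\qquad \Lambda_{ij}(c)=\frac{\tau(W_i\hat Q_j[c])}{w_j}.$$

Let $e$ and $\mathrm ie$ be unit eigenvectors of $\Lambda_{ij}$. Jensen's inequality gives $\tau(\hat Q_j[e]\log W_i)\le w_j\log\Lambda_{ij}(e)$, and likewise for $\mathrm ie$. Hence

$$\tau(\hat Q_j^\circ\log W_i)\le\tfrac12w_j\log\det\Lambda_{ij}.$$

Since $\Sigma^{-1}+\sum_j\hat Q_j^\circ=I$ and $\log W_i\preceq W_i-I$,

$$\tau(\log W_i)\le\tau(\Sigma^{-1}W_i)-\tau(\Sigma^{-1})+\tfrac12\sum_jw_j\log\det\Lambda_{ij}.$$

Moreover $1=\tau(W_iB_i)\ge\tau(\Sigma^{-1}W_i)+\sum_jw_j\Lambda_{ij}(\tilde h_{ij})$. With (10), this yields

$$\Phi_i\le k^{-1/37}+\sum_jw_j\,\ell_{ij}(\Lambda_{ij}).$$

Write $\sigma_j=\sum_i\ell_{ij}(\Lambda_{ij})$. Then $\sum_jw_j\sigma_j\ge\lambda k/210-o(k)$. Since $W_i\preceq k^{1/37}I$, condition (2) gives $\sigma_j\le k(L+\log k)$. Let

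$$T=\{j:\ w_j\ge k^{-1.01},\ \sigma_j\ge\lambda k/211\}.$$

The indices outside $T$ contribute at most $\lambda k/211+o(k)$, so $T$ has total weight $\Omega(1/\log k)$. By (6), each weight is $O(k^{-2/3})$. Thus $|T|\ge k^{0.6}$.

It remains to make the array simple. In the inner product $\tau(A^TB)$, the matrix $W_i$ has norm at most $k^{1/37}$. For $j\in T$, each entry of $\Lambda_{ij}$ is the inner product of $W_i$ with a matrix that depends only on $j$. The squared norm of that matrix is at most

$$\tau(\hat Q_j^2)/w_j^2\le(\varepsilon k)^{-2/3}k^{1.01}.$$

The product of the two norms is therefore $O(k^{0.2})$.

By the Johnson–Lindenstrauss lemma [18], any $O(k)$ vectors can be mapped to dimension $O(\delta^{-2}\log k)$ with each inner product $\langle x,y\rangle$ changed by at most $\delta|x||y|$. Take $\delta=k^{-0.21}$ and round the coordinates. Use one further coordinate to add a multiple $O(k^{-0.01})$ of the identity.

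This gives a simple array with $\Lambda_{ij}\preceq\Lambda'_{ij}\preceq\Lambda_{ij}+O(k^{-0.01})I$. Each score decreases by at most $O(g_0k^{-0.01})$. ∎

*Proof of Theorem 1.* Suppose that some set of $k_0$ links is feasible, and fix inputs satisfying (1). Discard the links whose column sum of $|h_{ij}|^2$ within this set exceeds $4(2+\lambda)k_0$. By Lemma 2(a), at least $3k_0/4$ links remain. Every subset of them of size at least $k_0/2$ is admissible.

Apply Lemmas 5 and 6 to the current set and remove $T$. Repeat until fewer than $k_0/2$ links remain. This takes $O(k_0^{0.4})$ rounds and removes at least $k_0/4$ links. No channel coefficient is scored twice, and the total score is at least $\lambda k_0^2/1696$.

A *history* consists of the original set together with the sets and arrays of all rounds. The number of histories is at most

$$n^{k_0}\exp\big(O(k_0^{1.9}\log k_0)\big).$$

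For a fixed history, the scores are independent. We claim that for $i\ne j$,

$$\mathrm E\,e^{\ell_{ij}(\Lambda)/2}\le1+2e^{-g_0/2}.\tag{12}$$

On $\{|h_{ij}|^2\le g_0\}$, the function $e^{\ell_{ij}}$ is a likelihood ratio, so this region contributes at most one. On the complement, the radial integral is $2e^{-g_0/2}$. By Cauchy–Schwarz and $e^{-x}\le1/x$, the angular factor is at most

$$\Big(\frac1{2\pi}\int_0^{2\pi}\frac{\sqrt{\det\Lambda}}{g_0\Lambda(e^{\mathrm i\phi})}\,d\phi\Big)^{1/2}=g_0^{-1/2}\le1.$$

This proves (12). Each diagonal entry contributes a factor $k_0^{O(1)}$ instead.

By Markov's inequality and a union bound, the probability that some history has the required score is at most

$$\exp\Big(\lambda k_0^2\Big(\frac1{4000}+10^{-5}-\frac1{3392}\Big)+o(k_0^2)\Big),$$

which tends to zero. ∎

## IV. Optimality Results

The single-threshold strategy of [1] serves $(\kappa-o(1))\log n$ links with $1/\kappa=e^\lambda-1$. For each $\delta>0$, the double-threshold strategy of [1] does so with

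$$\frac1\kappa=(e^\lambda-1)\Big(1-\frac{\delta}{e^\delta-1}\Big)-\log(1-e^{-\delta}).\tag{13}$$

Together with Theorem 1, these results determine the order of $k^*(\lambda)$.

**Corollary 7.** *For every fixed $\lambda>0$ and $P>0$, a.a.s.*

$$\big(\log2-o(1)\big)\frac{\log n}{\lambda}\le k^*(\lambda)\le4000\,\frac{\log n}{\lambda}.$$

*The lower bound is attained by link activation, with interference treated as noise.*

*Proof.* For $\lambda\le\log2$, we have $e^\lambda-1\le\lambda/\log2$. For $\lambda\ge\log 2$, bound (13) by $e^\lambda\delta/2-\log\delta$ and take $\delta=2e^{-\lambda}$. This gives $1/\kappa\le\lambda+1-\log2\le\lambda/\log2$. ∎

## V. Vanishing-Rate Regime

Under link activation, removing the rate constraint leaves the throughput at order $\log n$ [2]. General codes behave differently.

**Theorem 8.** *Let the phases of the $h_{ij}$ be independent and uniform, and let the magnitudes be arbitrary positive numbers. There is an absolute constant $c>0$ such that a.a.s. the rates*

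$$R_i=\frac{c\sqrt{\log n}}{n}\log\big(1+\sqrt n\,P|h_{ii}|^2\big),\qquad i=1,\dots,n,$$

*are simultaneously achievable. This holds under a peak power constraint, and each transmitter needs only its own outgoing coefficients.*

*Proof.* Let $q$ be a power of two in $[\sqrt{\log n},2\sqrt{\log n})$. Let $m=q^t=2^{K-1}$ be the largest power of $q$ not exceeding $n^{1/60}$. Then $K=\Theta(\log n)=\Theta(q^2)$.

Consider first a cluster of $m$ links, identified with the affine space $\mathbb F_q^t$. Link $j$ has one data symbol for each of the $(m-1)/(q-1)$ lines through $j$. Write $x_{j\to i}$ for its symbol on the line through $i$ and $j$, and put $x_{j\to j}=0$.

*Phase 1.* Each line gets one slot, in which its $q$ members send their symbols for that line. Receiver $i$ sees its own symbol plus $q-1$ terms of the form $h_{ij}x_{j\to i}$.

*Phase 2.* We deliver these terms. Cover the receivers by $\lceil m/K\rceil$ groups $\mathcal R$ of size $K$, and put $\omega_{rj}=-h_{rj}/\bar h_{rj}$. For each $A\subseteq\mathcal R$, transmitter $j$ sends

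$$s_j[A]=\frac1K\Big(\sum_{i\in\mathcal R}(-1)^{\mathbf 1\{i\in A\}}x_{j\to i}\Big)\prod_{r\in A}\omega_{rj}$$

in one slot, and its complex conjugate in another.

Receiver $i\in\mathcal R$ thereby obtains noisy versions of $\sum_jh_{ij}s_j[A]$ and $\sum_j\bar h_{ij}s_j[A]$. For $A\subseteq\mathcal R\setminus\{i\}$, it forms

$$\sum_j\big(h_{ij}s_j[A]+\bar h_{ij}s_j[A\cup\{i\}]\big)=\frac2K\sum_jC_{A,j}\,h_{ij}x_{j\to i},\qquad C_{A,j}=\prod_{r\in A}\omega_{rj}.$$

The symbols meant for the other receivers cancel exactly. Since $C$ is an $m\times m$ matrix, inverting it recovers all the interference of Phase 1.

The two phases use

$$\frac{m(m-1)}{q(q-1)}+4m\lceil m/K\rceil=O(m^2/q^2)$$

slots.

*Conditioning.* For $\omega$ uniform on the unit circle,

$$\mathrm E|a+b\omega|^{-1/2}\le2\max(|a|,|b|)^{-1/2},$$

because $|1+re^{\mathrm i\phi}|\ge|\sin\phi|$. By induction, a multilinear polynomial $\pi$ in $K-1$ such independent variables, with some coefficient of modulus one, has $\mathrm E|\pi|^{-1/2}\le2^{K-1}=m$.

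Condition on all columns of $C$ except column $j$. Choose a vector that annihilates them and has largest entry of modulus one. Its product with column $j$ is such a polynomial $\pi$. Hence $C$ is almost surely invertible, and the entries in row $j$ of $C^{-1}$ have modulus at most $1/|\pi|$. So all entries of $C^{-1}$ have modulus at most $n^{1/5}$, except with probability $m^2n^{-1/10}\le n^{-1/15}$.

*The whole network.* Put $p=\lceil n/m\rceil$. Add silent dummy links with independent random phases, and index the links by $\{1,\dots,m\}\times\mathbb Z_p$. For each $\nu=0,\dots,29$, the clusters $\{(a,b+\nu a):1\le a\le m\}$, $b\in\mathbb Z_p$, form a partition. Send the same data once under each partition.

For large $n$, two clusters containing link $i$ share no other link. The 30 matrices of receiver $i$ are therefore independent. With probability at least $1-n^{-1}$, every receiver has one that satisfies the bound above, and it uses that one.

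Within a partition, cluster $b$ multiplies each slot value by the length-$p$ sequence $(e^{2\pi\mathrm ibl/p})_{l=1}^p$. These sequences are orthogonal and do not raise the peak power. Correlation removes the other clusters and reduces the noise variance to $1/p$.

After cancellation, each symbol is thus received with gain $h_{ii}$ in Gaussian noise of variance at most

$$\frac{(1+qK\sqrt m\,n^{1/5})^2}{p}\le\frac1{e\sqrt n}.$$

Code each symbol stream separately over many frames, with inputs uniform on the disc of radius $\sqrt P$. By the entropy power inequality, each stream carries at least $\log(1+\sqrt nP|h_{ii}|^2)$ nats per frame. Each link has $\Theta(m/q)$ streams in a frame of $O(pm^2/q^2)$ slots. This proves the theorem. ∎

At fixed $P$, the sum capacity is therefore $\Omega((\log n)^{3/2})$, both for Rayleigh fading and for the phase-fading model of [7].

Under Rayleigh fading, a.a.s. at least $n/3$ links have $|h_{ii}|\ge1$. All of them are served at a common rate $\lambda_n=\Theta((\log n)^{3/2}/n)$. Their number exceeds $\frac1{\lambda_n}\log n$ by a factor of order $\sqrt{\log n}$. Hence Theorem 1 cannot hold uniformly over vanishing rates.

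## VI. Conclusion

At every fixed rate and SNR, a static Rayleigh network can serve $\Theta(\frac1\lambda\log n)$ links under arbitrary coding. Link activation is thus optimal up to a universal constant. When rates may vanish, link activation loses a factor of order at least $\sqrt{\log n}$.

Two questions are not settled here. We do not know whether the constant in Theorem 1 can be reduced to one. We also have no upper bound on the unconstrained sum capacity that matches Theorem 8.

## Appendix A: Proof of Lemma 3

### A. Preliminary calculations

For centered random vectors, let $\zeta(A,B)$ be the supremum of $\frac1N|\mathrm E\varphi(A)-\mathrm E\varphi(B)|$ over all $\varphi$ with 1-Lipschitz gradient. This is Zolotarev's distance of order two. It does not increase when an independent vector is added to both arguments.

*1) Comparison with $\mathsf W$.* We have

$$\mathsf W(A,B)^2\le4\zeta(A,B).\tag{14}$$

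This inequality is known [19], and we include a short proof. An optimal coupling has $B\in\partial\chi(A)$ for a convex function $\chi$. Put $y=(A+B)/2$ and $v(y)=y-\operatorname{prox}_\chi(2y)$. Then $A=y-v(y)$ and $B=y+v(y)$. The map $v$ is 1-Lipschitz and is a gradient, say $v=\nabla\varphi$. Hence

$$\varphi(B)-\varphi(A)\ge\int_{-1}^1(1-|x|)\,|v(y)|^2dx=\tfrac14|B-A|^2,$$

which gives (14).

*2) Replacement of one weak signal.* Let $U$ be centered, and let $U^{\rm g}$ be centered Gaussian with the same covariance. Let $Z$ and $z$ be centered Gaussian vectors, independent of these, with covariances $I$ and $rI$, where $0<r\le1$. With $d=\mathsf D(U+z\|z)$, we claim that

$$\zeta(U+Z,\,U^{\rm g}+Z)\le2\|U\|\big(r+\sqrt{rd}\big).\tag{15}$$

Write $Z=Z'+z$ with independent summands. For a test function $\varphi$, put $J=\mathrm E\nabla^2\varphi(Z)$ and

$$b(y)=\mathrm E\nabla\varphi(y+Z')-\mathrm E\nabla\varphi(Z)-Jy.$$

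The map $b$ is 2-Lipschitz. The vector $b(z)$ is the conditional expectation, given $z$, of the Hermite components of $\nabla\varphi(Z)$ of degree at least two. Conditioning multiplies the norm of the degree-$l$ component by $r^{l/2}$. Also $\|\nabla\varphi(Z)-\nabla\varphi(0)\|\le\|Z\|=1$. Therefore $\|b(z)\|\le r$, and (F3) gives

$$\|b(U+z)\|\le r+2\sqrt{rd}.$$

Now put $a(y)=\mathrm E\nabla\varphi(y+Z)-\mathrm E\nabla\varphi(Z)-Jy$. Since $a(y)=\mathrm E\,b(y+z)$, we get $\|a(U)\|\le r+2\sqrt{rd}$. The same argument applied to $(xU,xz)$ gives $\|a(xU)\|\le x^2r+2x\sqrt{rd}$ for $0<x\le1$. As $U$ is centered,

$$\mathrm E\varphi(U+Z)-\mathrm E\varphi(Z)=\tfrac12\mathrm E\langle U,JU\rangle+\int_0^1\mathrm E\langle U,a(xU)\rangle\,dx.$$

The integral has absolute value at most $N\|U\|(r+\sqrt{rd})$.

The same bound holds for $U^{\rm g}$, whose divergence is at most $d$ by the maximum-entropy property. The quadratic terms agree, and (15) follows.

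*3) Stability of the side information.* Put $\Omega=\Omega_u$ and $\theta=(\varepsilon u)^{-2/3}$. By (4) and $x^{2/3}\le1+x$, we have $\Gamma^{-1}\preceq\theta\Omega$. Define

$$U_j=\Omega^{-1/2}\big(X_j-\mathrm E[X_j|V_j]\big),\qquad C_j=\operatorname{Cov}(U_j|V_j).$$

For $t>0$, let $z$ have covariance $I/t$. Let $d_j$ be the divergence of the conditional law of $U_j+z$, given $V_j$, from the law of $z$. Precisions of independent Gaussian observations add. So, with $\Delta=t\Omega^{-1}$,

$$\mathrm Ed_j=\tau(\Delta Q_j)-\big[I_j(\Gamma+\Delta)-I_j(\Gamma)\big].$$

The matrix $\Delta$ commutes with $\Gamma$, and $\Delta\preceq t\theta\,\Gamma$. Using $F(\Gamma+\Delta)\ge F(\Gamma)$ and $2-2(1+y)^{-1/2}\ge y-y^2$, we get

$$\sum_j\big[I_j(\Gamma+\Delta)-I_j(\Gamma)\big]\ge(1-t\theta)\,\tau(\Delta\Sigma)-\tau(\Delta).$$

Since $\sum_j\tau(\Delta Q_j)=\tau(\Delta\Sigma)-\tau(\Delta)$ and $\tau(\Omega^{-1}\Sigma)\le k/u$,

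$$\sum_j\mathrm Ed_j\le t^2\theta k/u.\tag{16}$$

The maximum-entropy bound gives $d_j\ge\tau(tC_j-\log(I+tC_j))$. Divide (16) by $t^2$ and let $t\to0$. Fatou's lemma yields

$$\sum_j\mathrm E\,\tau(C_j^2)\le2\theta k/u.\tag{17}$$

### B. Proof

Take $t=\sqrt{gu}/\eta$, so that $t\ge g$ and $t\theta=\eta^2$. Condition on $(V,c)$. The matrix $\Omega$ is circular, so up to translation $\Omega^{-1/2}Y$ equals $\sum_jc_jU_j+Z$.

Replace the summands one at a time by Gaussian vectors, using (15) with $r_j=|c_j|^2/t\le1$ and $d=d_j$. By the assumptions on $c_j$ and by (16),

$$\sum_j\mathrm E|c_j|^2\tau(C_j)\le M,\qquad \sum_j\mathrm Er_j^2\le\frac{gMu}{t^2}=M\eta^2,\qquad \sum_j\mathrm Er_jd_j\le Mt\theta=M\eta^2.$$

By Cauchy–Schwarz, the expected total $\zeta$-distance is at most $4M\eta$. Then (14) and (F2) give

$$\mathsf H(\Omega^{-1/2}Y|V,c)\ge\mathrm E\,\tau\Big(\log\Big(I+\sum_jC_j[c_j]\Big)\Big)-8\sqrt{M\eta}.$$

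The matrices $C_j[c_j]$ are independent. By (17), the variance of their sum in the norm $\tau(B^2)^{1/2}$ is at most

$$\sum_j\mathrm E|c_j|^4\,\mathrm E\tau(C_j^2)\le2gM\theta\le2M\eta.$$

On positive semidefinite matrices, $\tau(\log(I+B))$ is 1-Lipschitz in this norm. So replacing the sum by its mean costs at most $\sqrt{2M\eta}$. This proves (7) for $D=0$.

Adding $D$ increases $\tau(\log A)$ by at most $\tau(\Omega^{-1}D)$, which proves (7) in general. Finally,

$$\mathsf H(Y+G|V,c)\le\tau(\log(A+s\Sigma))\le\tau(\log A)+s\,\tau(\Sigma A^{-1}).$$

Subtracting (7) gives (8). ∎

## Appendix B: Proof of Lemma 4

The idea is to write $h_{ij}=c_j+d_j$, where $c_jX_j$ is almost invisible among the other interferers and $d_j$ is small. The terms $d_jX_j$ then act as independent weak noise, to which Lemma 3 applies.

Put $u_0=\min(u_1,\vartheta/(P+1))$. Deleting all interferers gives

$$\psi_i(u_0)-\psi_i(0)\le\tau(\log\Omega_{u_0})\le\vartheta.\tag{18}$$

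Write $Z_{u_0}=Z'+Z''$ with independent summands, each of covariance $\Omega_{u_0}/2$.

Put $\Theta=2u_1/\vartheta$. We choose constants $a_0$ large, $\beta$ small, $\delta$ small and $m$ large, in this order, and set

$$\kappa=\frac{\beta^2\delta^2}{72},\qquad b=\frac{\Theta}{4\kappa},\qquad \nu=\frac{\vartheta}{3b}.$$

### A. Invisible coefficients

For $R\subset S$ with $|R|=m$, $j\notin R$, $a\in\mathbb C^R$ and $c\in\mathbb C$, define

$$L_j(a,c)=\mathsf H(a\cdot X_R+cX_j+Z'|V)-\mathsf H(a\cdot X_R+Z'|V)\ge0.$$

By (F2), $L_j$ is Lipschitz in $(a,c)$ with a constant that depends only on $P$.

Add the terms $h_{ij}X_j$ to $Z'$ in a uniformly random order. By (F1), the expected entropy increments are nonincreasing. By (2), the first $m$ of them sum to at most $\log(1+2PLm)$ on average over $i$. We can therefore fix $R$ so that the average of $L_j(h_{iR},h_{ij})$ over $i\in S$ and $j\notin R$ is at most $\log(1+2PLm)/m$.

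Divide the box $[-a_0,a_0]^2$ into coarse squares of side $\delta$, and divide these into fine squares. For each row with $|h_{iR}|^2\le ma_0^2$, round $h_{iR}$ to the fine grid. This assigns the row one of a bounded number of classes $a(i)$. The remaining rows form one further class and are not used.

Let $\mathcal G_{ij}$ be the union of the fine squares that contain a point $c$ with $L_j(a(i),c)\le2\nu$. By Lipschitz continuity, the fine grid can be chosen independently of the code so that:

- if $h_{ij}$ lies in the box and $L_j(h_{iR},h_{ij})\le\nu$, then $h_{ij}\in\mathcal G_{ij}$;
- every $c\in\mathcal G_{ij}$ has $L_j(h_{iR},c)\le3\nu$.

Let $E_{ij}$ be the part of $\mathcal G_{ij}$ that lies in coarse squares of which $\mathcal G_{ij}$ fills less than a fraction $\beta$. It has Gaussian measure at most $2a_0^2\beta$. It belongs to a fixed finite family, and depends only on $j$ and $a(i)$. So Lemma 2(b) applies.

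Call $(i,j)$ *good* if $i,j\notin R$, $i\ne j$, $|h_{iR}|^2\le ma_0^2$ and $h_{ij}\in\mathcal G_{ij}\setminus E_{ij}$. By (2), Markov's inequality and Lemma 2(b), the fraction of pairs that are not good is at most

$$\frac{2L}{a_0^2}+\frac{1+\lambda}{\log(1/(2a_0^2\beta))}+\frac{\log(1+2PLm)}{m\nu}+o(1).\tag{19}$$

In the stated order of choices, we can make (19) at most $\vartheta/(\Theta P)$.

### B. Proof

Fix $i$. Form a set $\mathcal B$ by keeping each $j$ with $(i,j)$ good independently with probability $b/k$. For $j\in\mathcal B$, choose $c_j$ independently and uniformly from the part of $\mathcal G_{ij}$ in the coarse square of $h_{ij}$. Put $d_j=h_{ij}-c_j$, so that $|d_j|^2\le2\delta^2$.

The point $c_j$ is uniform on a set of area at least $\beta\delta^2$. A strip of half-width $\beta\delta/6$ covers at most half of that set. So $d_j$ has second moment at least $\kappa$ in every direction, and

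$$\mathrm E\,Q_j[d_j]\succeq2\kappa Q_j^\circ.\tag{20}$$

Let $G$ be independent Gaussian with covariance $\frac{u_1}k\Sigma$, and put

$$T=h_{iR}\cdot X_R+\sum_{j\in\mathcal B}c_jX_j+Z',\qquad E=\sum_{j\in\mathcal B}d_jX_j+Z''.$$

For $i\notin R$, the sum $T+E$ consists of the noise $Z_{u_0}$ and some of the interferers at receiver $i$. Hence, for every outcome of $(\mathcal B,c)$,

$$\begin{aligned}
\psi_i(u_1)-\psi_i(u_0)&\le\mathsf I(G;T+E+G\,|\,V)\\
&\le\mathsf H(E+G\,|\,T,V)-\mathsf H(E\,|\,T,V)\\
&\le\mathsf I(G;E+G\,|\,V)+\mathsf I(X_{\mathcal B};T\,|\,V).
\end{aligned}\tag{21}$$

For $i\in R$ the set $\mathcal B$ is empty, and the final bound holds by deleting all interferers.

By (F1), the last term of (21) is at most $\sum_{j\in\mathcal B}L_j(h_{iR},c_j)$. Its expectation is at most $3\nu b=\vartheta$.

For the other term, apply (8) to $\sqrt2E$ and $\sqrt2G$, with

$$u=u_0,\qquad g=4\delta^2,\qquad M=\frac{4\delta^2b}{u_0}=\frac{72\Theta}{\beta^2u_0},\qquad D=\frac\Theta k\sum_{j:\,(i,j)\text{ not good}}Q_j^\circ.$$

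By (20), $A\succeq\frac\Theta k\Sigma$ once $k\ge\Theta$. So the main term in (8) is at most $2u_1/\Theta=\vartheta$. By (19), $\tau(\Omega_{u_0}^{-1}D)$ is at most $\vartheta$ on average over $i$.

The number $M$ does not depend on $\delta$, whereas $\eta\to0$ as $\delta\to0$. For small $\delta$, the hypotheses of Lemma 3 therefore hold and $10\sqrt{M\eta}\le\vartheta$.

Thus the average of (21) is at most $4\vartheta$. Adding (18) proves the lemma. ∎
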